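\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\sC{\mathsf{C}}
\def\sG{\mathsf{G}}
\def\sI{\mathsf{I}}
\def\sP{\mathsf{P}}
\def\sR{\mathsf{R}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\sW{\mathsf{W}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\sZ{\mathsf{Z}}
\def\fP{\mathfrak{P}}
\def\fx{\mathfrak{x}}
\def\add{\operatorname{add}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\md{\operatorname{mod}}
\def\Proj{\operatorname{proj}}
\def\Inj{\operatorname{inj}}
\newcommand{\rp}[1]{{#1}^{\perp_1}}
\newcommand{\lp}[1]{{}^{\perp_1}{#1}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Torsion pairs in finite triangulated categories]{Torsion pairs in finite triangulated categories and higher cluster categories}
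\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize the torsion pairs in any triangulated category with finitely many indecomposable objects by two rigid subcategories and a thick subcategory of a subfactor. This covers the $m$-cluster categories of all Dynkin types for all $m$. In Calabi-Yau dimension $3$ the parameters become very simple, and we use them to count the torsion pairs in the $2$-cluster category of type $A_n$. We also obtain a closed formula, and the asymptotics, for the number of extension closed subcategories of representations of the linearly oriented quiver of type $A_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field and let $\sT$ be a \emph{finite} triangulated category: it is $\Bbbk$-linear, Hom-finite and Krull-Schmidt, with finitely many indecomposables up to isomorphism. Our main example is the $m$-cluster category
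\[
\sC_m(Q)=\mathsf{D}^b(\Bbbk Q)/\tau^{-1}\Sigma^m
\]
of a Dynkin quiver $Q$, which is $(m+1)$-Calabi-Yau by Keller \cite{Keller}. Subcategories will be full and closed under isomorphisms, finite direct sums and direct summands. Following Iyama and Yoshino \cite{IY}, two subcategories form a \emph{torsion pair} $(\sX,\sY)$ if $\sT(\sX,\sY)=0$ and $\sT=\sX*\sY$. Here $\sX*\sY$ consists of the middle terms of distinguished triangles $x\to t\to y\to\Sigma x$ with $x\in\sX$ and $y\in\sY$.

Holm, J\o rgensen, and Rubey \cite{HJR} matched the torsion pairs in $\sC_1(A_n)$ with
\begin{enumerate}
\item sets of diagonals of the $(n+3)$-gon which satisfy a closure condition, the Ptolemy condition,
\item dissections of the $(n+3)$-gon in which each cell with more than three sides is declared to be empty or a clique.
\end{enumerate}
The second description has free parameters, and it is the one which allowed them to count.

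Descriptions of the first kind are now known for $\sC_m(A_n)$ by Chang and Zhu \cite{CZ2}, for $\sC_m(D_n)$ with $m$ odd by Chang \cite{Chang}, and for certain negative Calabi-Yau categories of type $A$ by Coelho Sim\~oes and Pauksztello \cite{CSP}. Descriptions of the second kind are known in Calabi-Yau dimension $2$. Zhou and Zhu \cite{ZZ} gave one whenever there is a cluster tilting object, and further classifications and counts are in \cite{CZ1}, \cite{HJRtubes}, \cite{HJRD}. Their common basis is that the projective and the injective objects of $\sX$ coincide, and this fails in other dimensions.

We give a description of the second kind for every finite $\sT$. Write $\Ext^i(x,y)=\sT(x,\Sigma^iy)$, let $\rp{\sX}$ and $\lp{\sX}$ be the right and left perpendicular categories with respect to $\Ext^1$, and let $|\sX|$ be the number of indecomposables in $\sX$. Put
\[
\Proj\sX=\sX\cap\lp{\sX},\qquad \Inj\sX=\sX\cap\rp{\sX}.
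\]
Let $\sP$ be \emph{rigid}, that is, $\Ext^1(\sP,\sP)=0$. The \emph{syzygy} $\Omega t$ of $t\in\sT$ is defined by the distinguished triangle $\Omega t\to p\to t\to\Sigma\Omega t$, where $p\to t$ is a minimal right $\sP$-approximation. We call $(\sP,\sI)$ \emph{admissible} if $\sP$ is rigid and
\[
\sI\subseteq\rp{\sP},\qquad |\sI|=|\sP|,\qquad \Ext^1(\Omega^i\sI,\sI)=0\ \text{ for all } i\geq0.
\]
For such a pair set
\[
\sG=\{\,g\in\rp{\sP}\mid \Ext^1(\Omega^ig,\sP)=\Ext^1(\Omega^ig,\sI)=0\text{ for all }i\geq0\,\}.
\]
We will see that $\sG/[\sP]$ is a finite triangulated category. Finally, let $\Gamma_{\sP}$ be the graph whose vertices are the indecomposables of $\rp{\sP}\cap\lp{\sP}$ outside $\sP$, with $x$ and $y$ adjacent if $\Ext^1(x,y)$ or $\Ext^1(y,x)$ is non-zero.

{\bf Theorem A. }
{\em Let $\sT$ be a finite triangulated category.
\begin{enumerate}
\item The assignment
\[
(\sX,\sY)\mapsto\big(\Proj\sX,\ \Inj\sX,\ (\sX\cap\sG)/[\Proj\sX]\big)
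\]
is a bijection from the torsion pairs in $\sT$ to the triples consisting of an admissible pair $(\sP,\sI)$ and a thick subcategory of $\sG/[\sP]$.

\smallskip

\item If $\sT$ is $3$-Calabi-Yau, then these triples amount to the following data: a rigid subcategory $\sP$, a rigid subcategory $\sI\subseteq\sP*\Sigma\sP$ with $|\sI|=|\sP|$, and a set of connected components of $\Gamma_{\sP}$.
\end{enumerate}
}

In Calabi-Yau dimension $2$, part (i) forces $\sI=\sP$ and returns the empty cells and cliques, see Remark \ref{rmk:2CY}. Part (ii) applies to $\sC_2(Q)$ for every Dynkin quiver $Q$.

The generating function in \cite{HJR} solves $\mathcal P=y+\mathcal P^2+2\mathcal P^3+2\mathcal P^4+\cdots$. For $m=2$, the unknown series is replaced by an infinite Hankel matrix.

{\bf Theorem B. }
{\em There is a unique series $F=\sum_{k\geq0}F_k(y)u^k$ in $y\,\mathbb Z[u][[y]]$ such that
\[
F=y+(1+u)\sum_{a,b\geq0}u^{a+b}\big(M^3+2M^5+2M^7+\cdots\big)_{ab},
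\]
where $M=(F_{a+b}+F_{a+b+1})_{a,b\geq0}$. The number of torsion pairs in $\sC_2(A_n)$ is the coefficient of $y^{2n+3}$ in $F_0$.
}

For $n=0,1,2,3,4$ this gives
\[
1,\ 8,\ 90,\ 1222,\ 18480.
\]
We have not found a closed formula for these numbers. For $m\geq3$, Theorem A classifies the torsion pairs in $\sC_m(A_n)$, but we do not obtain their generating function.

There is a closed formula if $\sX$ is required to consist of modules. Krause and Stoye \cite{KS} asked for the number $e_n$ of extension closed subcategories of representations of the linearly oriented quiver of type $A_n$. Mazorchuk \cite{Maz} found a recurrence and bounded the exponential growth rate between $9$ and approximately $12.75$.

{\bf Theorem C. }
{\em We have
\[
e_n=\frac1{n+1}\sum_{\ell=0}^{n}2^\ell\binom{n+1}{\ell}\left[\binom{3n+1-\ell}{2n+1}-4\binom{3n-\ell}{2n+1}\right].
\]
The generating function of the $e_n$ is algebraic, and
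\[
e_n\sim\frac{72}{25\sqrt{5\pi}}\left(\frac{32}{3}\right)^{n}n^{-5/2}.
\]
}

The values $2,7,34,199,1308$ for $n=1,\dots,5$ agree with those in \cite{KS} and \cite{Maz}.

Several ideas in the proof of Theorem A come from elsewhere. Admissibility is modelled on Enomoto's description \cite{Enomoto} of Wakamatsu tilting modules over representation finite algebras as self-orthogonal modules of full rank. The passage from $\sX$ to $\sX\cap\sG$ uses approximations in the manner of Auslander and Buchweitz \cite{AB}. It has relatives in Nakaoka's reduction of cotorsion pairs \cite{Nakaoka} and in Dao and Takahashi's classification of resolving subcategories \cite{DT}. The case $\sP=0$ of Theorem A is that of thick subcategories. These were classified by K\"ohler \cite{Koehler} for standard algebraic finite categories, so his work complements ours by describing the third parameter.

\section{Characterizing torsion pairs by projectives and injectives}

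Throughout this section $\sT$ is finite. We write distinguished triangles as $a\to b\to c$ and call them triangles.

Every subcategory of $\sT$ is functorially finite. So if $\sX$ is closed under extensions, then $(\sX,\sX^{\perp})$ and $({}^{\perp}\sX,\sX)$ are torsion pairs by \cite[prop.\ 2.3]{IY} and its dual, where $\perp$ refers to morphisms. Conversely, in a torsion pair $(\sX,\sY)$ the category $\sX$ is closed under extensions and $\sY=\sX^{\perp}$. We therefore have to classify the extension closed subcategories, which we call \emph{torsion classes}.

Let $\sX$ be a torsion class. Applying the two torsion pairs to $\Sigma t$ and $\Sigma^{-1}t$ shows that each $t\in\sT$ sits in triangles
\begin{equation}\label{equ:approx}
t\to y\to x,\qquad x'\to v\to t
\end{equation}
with $x,x'\in\sX$, $y\in\rp{\sX}$ and $v\in\lp{\sX}$. We also have $\sX=\rp{(\lp{\sX})}$.

Part (ii) of the next lemma is a consequence of Auslander-Reiten theory in subcategories, compare \cite{Jorgensen}. We include a short proof.

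\begin{Lemma}\label{lem:rank}
Let $\sX$ be a torsion class.
\begin{enumerate}
\item Each $x\in\sX$ sits in triangles $x\to j\to x'$ and $x''\to p\to x$ with $j\in\Inj\sX$, $p\in\Proj\sX$ and $x',x''\in\sX$.
\item $|\Proj\sX|=|\Inj\sX|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $t\in\sX$, then the middle terms in \eqref{equ:approx} lie in $\sX$.

(ii) Let $x\in\sX$ be indecomposable and not in $\Proj\sX$. There is a non-zero $\delta\colon x\to\Sigma y$ with $y\in\sX$ indecomposable. The radical of $\sT$ is nilpotent, so we can choose $y$ and $\delta$ such that $(\Sigma f)\delta=0$ for each radical morphism $f\colon y\to y'$ in $\sX$. Complete $\delta$ to a triangle $y\to e\to x$.

Then $y\to e$ is left almost split in $\sX$. It is left minimal because $x$ is indecomposable and $\delta\neq0$. It is therefore determined up to isomorphism by $y$, and so is its cone $x$. As $y\notin\Inj\sX$, the map $x\mapsto y$ shows that $|\sX|-|\Proj\sX|\leq|\sX|-|\Inj\sX|$. The dual argument gives the opposite inequality.
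\end{proof}

Fix a rigid subcategory $\sP$. The long exact sequence shows that $\Omega t\in\rp{\sP}$ for all $t$. Conversely, if $t'\to p\to t$ is a triangle with $p\in\sP$ and $t'\in\rp{\sP}$, then $p\to t$ is a right $\sP$-approximation. Hence $t'\cong\Omega t\oplus p'$ for some $p'\in\sP$.

\begin{Definition}
A subcategory $\sX$ is \emph{$\sP$-resolving} if $\sP\subseteq\sX\subseteq\rp{\sP}$ and $\sX$ is closed under extensions and $\Omega$. For $\sY\subseteq\rp{\sP}$ set
\[
\sU(\sY)=\{\,x\in\rp{\sP}\mid\Ext^1(\Omega^ix,\sY)=0\text{ for all }i\geq0\,\}.
\]
\end{Definition}

\begin{Lemma}\label{lem:resolving}
\begin{enumerate}
\item The $\sP$-resolving subcategories are precisely the torsion classes $\sX$ with $\Proj\sX=\sP$.
\item $\sU(\sY)$ is $\sP$-resolving for each $\sY\subseteq\rp{\sP}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $\Proj\sX=\sP$, then $\sX\subseteq\rp{\sP}$, and $\Omega x$ is a summand of the object $x''$ in Lemma \ref{lem:rank}(i). So $\sX$ is $\sP$-resolving. Conversely, if $\sX$ is $\sP$-resolving, then $\sP\subseteq\Proj\sX$. For $x\in\Proj\sX$ the triangle $\Omega x\to p\to x$ splits, so $x\in\sP$.

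(ii) Only closure under extensions needs proof. Let $a\to b\to c$ be a triangle with terms in $\rp{\sP}$, and let $p_a\to a$ and $p_c\to c$ be minimal right $\sP$-approximations. Base change along $p_c\to c$ gives triangles $a\to b'\to p_c$ and $\Omega c\to b'\to b$. The first one splits. The octahedral axiom for $p_a\oplus p_c\to a\oplus p_c\cong b'\to b$ now gives triangles
\[
b''\to p_a\oplus p_c\to b,\qquad \Omega a\to b''\to\Omega c.
\]
The second shows that $b''\in\rp{\sP}$, and then the first shows that $b''$ is the direct sum of $\Omega b$ and an object of $\sP$. By iteration, $\Omega^ib$ is a summand of an extension of $\Omega^ic$ by $\Omega^ia$ for each $i$. The claim follows.
\end{proof}

\begin{Proposition}\label{pro:admissible}
If $\sX$ is a torsion class, then $(\Proj\sX,\Inj\sX)$ is admissible. If $(\sP,\sI)$ is admissible, then the torsion classes with $\Proj\sX=\sP$ and $\Inj\sX=\sI$ are precisely the $\sP$-resolving subcategories with $\sI\subseteq\sX\subseteq\sU(\sI)$. In particular, $\sU(\sI)$ is one of them.
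\end{Proposition}

\begin{proof}
Let $\sP=\Proj\sX$ and $\sI=\Inj\sX$. Since $\sX$ is closed under $\Omega$, we have $\sI\subseteq\sX\subseteq\sU(\sI)$. With Lemma \ref{lem:rank}(ii) this shows that $(\sP,\sI)$ is admissible.

Conversely, let $(\sP,\sI)$ be admissible and let $\sX$ be $\sP$-resolving with $\sI\subseteq\sX\subseteq\sU(\sI)$. Then $\Proj\sX=\sP$ and $\sI\subseteq\Inj\sX$. The inclusion is an equality because $|\Inj\sX|=|\sP|=|\sI|$.
\end{proof}

Now fix an admissible pair $(\sP,\sI)$. Write $\sU=\sU(\sI)$, and let $\mathcal F$ be the set of torsion classes in the proposition. The category $\sG=\sU(\sP)\cap\sU$ is $\sP$-resolving. If $\sS\subseteq\sG$ is any $\sP$-resolving subcategory, then $\sP\subseteq\Inj\sS$, so Lemma \ref{lem:rank}(ii) gives
\begin{equation}\label{equ:Frobenius}
\Proj\sS=\Inj\sS=\sP.
\end{equation}
For $\sS=\sG$, this and Lemma \ref{lem:rank}(i) say that $(\sG,\sG)$ is a $\sP$-mutation pair in the sense of \cite{IY}. Since $\sG$ is closed under extensions, $\sG/[\sP]$ is triangulated by \cite[thm.\ 4.2]{IY}. Its suspension is inverse to $\Omega$, its triangles are induced by the triangles of $\sT$ with all three terms in $\sG$, and its $\Ext^1$ agrees with that of $\sT$.

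The functor $\Omega$ permutes the finitely many indecomposables of $\sG/[\sP]$, so a subcategory closed under $\Omega$ is also closed under its inverse. Hence the thick subcategories of $\sG/[\sP]$ correspond to the $\sP$-resolving subcategories of $\sG$.

We need one instance of dimension shifting.

\begin{Lemma}\label{lem:shift}
Let $a'\to p\to a$ and $b\to j\to b'$ be triangles. If $\Ext^1(a',j)$, $\Ext^1(a,b')$ and $\Ext^1(p,b)$ are zero, then so is $\Ext^1(a',b)$.
\end{Lemma}

\begin{proof}
By the first condition, a morphism $a'\to\Sigma b$ factors as $a'\to b'\to\Sigma b$. By the second, $a'\to b'$ factors through $p$. By the third, $p\to b'\to\Sigma b$ is zero.
\end{proof}

\begin{Proposition}\label{pro:fibre}
The map $\sX\mapsto\sX\cap\sG$ is an isomorphism of posets from $\mathcal F$ to the set of $\sP$-resolving subcategories of $\sG$. Its inverse is
\[
\sS\mapsto\sU\cap\rp{(\sG\cap\lp{\sS})}.
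\]
\end{Proposition}

\begin{proof}
Let $\sR$ be the intersection of all members of $\mathcal F$. It belongs to $\mathcal F$ by Proposition \ref{pro:admissible}.

\emph{Step 1: $\sU\cap\lp{\sR}\subseteq\sG$.} Let $w\in\sU\cap\lp{\sR}$ and $r\in\sR$. There are triangles $\Omega w\to p\to w$ and $r\to j\to r'$ with $p\in\sP$, $j\in\sI$ and $r'\in\sR$. Lemma \ref{lem:shift} applies to them and gives $\Ext^1(\Omega w,r)=0$. So $\sU\cap\lp{\sR}$ is closed under $\Omega$. Since $\sP\subseteq\sR$, it is contained in $\sG$.

\emph{Step 2: $\sX\cap\sG$ determines $\sX$.} Let $x\in\sU$. By \eqref{equ:approx} there is a triangle $r\to w\to x$ with $r\in\sR$ and $w\in\lp{\sR}$. Since $\sU$ is closed under extensions, $w\in\sU$, and so $w\in\sG$ by Step 1. We claim that for each $\sX\in\mathcal F$,
\[
x\in\sX\iff w\in\sX.
\]
If $x\in\sX$, then $w\in\sX$ because $\sR\subseteq\sX$. Suppose that $w\in\sX$, and take a triangle $r\to j\to r'$ as in Step 1. Cobase change gives triangles $w\to e\to r'$ and $j\to e\to x$. The first shows that $e\in\sX$. The second splits because $x\in\sU$. Hence $x\in\sX$.

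As $w$ does not depend on $\sX$, members of $\mathcal F$ satisfy $\sX\subseteq\sX'$ if and only if $\sX\cap\sG\subseteq\sX'\cap\sG$.

\emph{Step 3: if $\sS'\subseteq\sG$ is $\sP$-resolving, then $\sU\cap\rp{(\sS')}\in\mathcal F$.} The category $\rp{(\sS')}$ is closed under extensions, lies in $\rp{\sP}$, and contains $\sP$ and $\sI$. Let $s\in\sS'$ and $y\in\rp{(\sS')}$. By \eqref{equ:Frobenius} and Lemma \ref{lem:rank}(i) there is a triangle $s\to p\to s'$ with $p\in\sP$ and $s'\in\sS'$. Lemma \ref{lem:shift}, applied to this triangle and to $\Omega y\to p'\to y$, gives $\Ext^1(s,\Omega y)=0$. So $\rp{(\sS')}$ is $\sP$-resolving, and Proposition \ref{pro:admissible} applies.

\emph{Step 4: surjectivity.} Let $\sS\subseteq\sG$ be $\sP$-resolving and set $\sS'=\sG\cap\lp{\sS}$. In $\sG/[\sP]$, the category $\sS'/[\sP]$ is the left perpendicular of a thick subcategory, so it is thick. Thus $\sS'$ is $\sP$-resolving, and $\sX=\sU\cap\rp{(\sS')}$ is in $\mathcal F$ by Step 3. Finally, a torsion class in the finite triangulated category $\sG/[\sP]$ equals its double perpendicular. Hence $\sX\cap\sG=\sG\cap\rp{(\sS')}=\sS$.
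\end{proof}

\begin{Remark}
Propositions \ref{pro:admissible} and \ref{pro:fibre} together prove Theorem A(i).
\end{Remark}

We turn to Calabi-Yau categories. For a rigid subcategory $\sP$ write $\sZ=\rp{\sP}\cap\lp{\sP}$, and let $D$ denote duality over $\Bbbk$.

\begin{Lemma}\label{lem:twoterm}
Let $\sT$ be $3$-Calabi-Yau. Then $\Omega(\rp{\sP})\subseteq\sZ$, and the following are equivalent for $x\in\sT$.
\begin{enumerate}
\item $x\in\sP*\Sigma\sP$.
\item $\Ext^1(\sZ,x)=0$.
\item $x\in\rp{\sP}$ and $\Ext^1(\Omega^2x,x)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\Ext^2(a,b)\cong D\Ext^1(b,a)$. So $\Ext^2(\sP,\sP)=0$ and $\Ext^2(\sZ,\sP)=0$. For $x\in\rp{\sP}$, the triangle $\Omega x\to p\to x$ gives an exact sequence
\[
\Ext^1(\sP,x)\to\Ext^2(\sP,\Omega x)\to\Ext^2(\sP,p)
\]
whose outer terms vanish. Hence $\Omega x\in\sZ$.

(i)$\Rightarrow$(ii) holds because $\Ext^1(\sZ,\sP)=\Ext^2(\sZ,\sP)=0$.

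(ii)$\Rightarrow$(iii) holds because $\sZ$ contains $\sP$ and $\Omega^2x$.

(iii)$\Rightarrow$(i): For $z\in\sZ$, the same triangle gives
\[
\Ext^1(z,x)\cong\Ext^2(z,\Omega x)\cong D\Ext^1(\Omega x,z).
\]
Taking $z=\Omega^2x$ shows that the triangle $\Omega^2x\to p'\to\Omega x$ splits. So $\Omega x\in\sP$ and $x\in\sP*\Sigma\sP$.
\end{proof}

\begin{Proposition}\label{pro:3CY}
Let $\sT$ be $3$-Calabi-Yau and $\sP$ rigid. Then $(\sP,\sI)$ is admissible if and only if $\sI$ is rigid, $\sI\subseteq\sP*\Sigma\sP$, and $|\sI|=|\sP|$. In this case $\sG=\sZ$, and the thick subcategories of $\sZ/[\sP]$ correspond to the sets of connected components of $\Gamma_{\sP}$.
\end{Proposition}

\begin{proof}
If $(\sP,\sI)$ is admissible, then $\sI$ is rigid and its objects satisfy Lemma \ref{lem:twoterm}(iii). Conversely, if $\sI\subseteq\sP*\Sigma\sP$ is rigid, then $\Ext^1(\sZ,\sI)=0$. This gives $\sI\subseteq\rp{\sP}$, and it gives $\Ext^1(\Omega^i\sI,\sI)=0$ for $i\geq1$ because $\Omega^i\sI\subseteq\sZ$.

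The inclusion $\sG\subseteq\sZ$ is clear. The other inclusion holds because $\sZ$ is closed under $\Omega$ and $\Ext^1(\sZ,\sP)=\Ext^1(\sZ,\sI)=0$.

By \cite[thm.\ 4.7]{IY}, if $\sT$ is $d$-Calabi-Yau and $\Ext^i(\sP,\sP)=0$ for $0<i<d$, then the reduction of $\sT$ at $\sP$ is $d$-Calabi-Yau. So $\sZ/[\sP]$ is $3$-Calabi-Yau, and a thick subcategory $\sS$ of it has $\sS^{\perp}={}^{\perp}\sS$. The triangles of the torsion pair $(\sS,\sS^{\perp})$ therefore split. Thus each indecomposable lies in $\sS$ or $\sS^{\perp}$, and no edge of $\Gamma_{\sP}$ joins the two.

Conversely, each component of $\Gamma_{\sP}$ is stable under $\Omega$, since $\Ext^1(x,\Omega x)\neq0$ for each vertex $x$. So there are no non-zero morphisms in $\sZ/[\sP]$ between different components. A union of components thus generates the perpendicular category of its complement, which is thick.
\end{proof}

\begin{Remark}\label{rmk:2CY}
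The proposition proves Theorem A(ii). The possible $\sI$ correspond to the basic support $\tau$-tilting modules over the endomorphism algebra of an additive generator of $\sP$, see \cite{FGL}; we will not need this.

If $\sT$ is $2$-Calabi-Yau and $(\sP,\sI)$ is admissible, then each $x\in\sI$ has $\Ext^1(x,\Omega x)\cong D\Ext^1(\Omega x,x)=0$, so $x\in\sP$. Hence $\sI=\sP$ and $\sG=\sZ$, and the argument above shows that a torsion pair is given by $\sP$ and a set of components of $\Gamma_{\sP}$. This is the form of the classification in \cite{ZZ}. In $\sC_1(A_n)$, the subcategory $\sP$ is the dissection and the chosen components are the cliques of \cite{HJR}.
\end{Remark}

\begin{Remark}
From Calabi-Yau dimension $4$ onwards, one cannot expect $\sI$ to have a finite resolution by $\sP$. The category $\sC_3(A_2)$ has indecomposables $x_j$ with $j\in\mathbb Z/11$. Here $\Sigma x_j=x_{j+3}$, there are triangles $x_{j-1}\to x_j\to x_{j+1}$, and $\sT(x_i,x_j)\neq0$ only for $j=i,i+1$. The subcategory $\sP=\add(x_0\oplus x_5)$ is rigid, although $\Ext^2(x_5,x_0)\neq0$. The torsion class $\rp{\sP}$ has injectives $x_0$ and $x_6$, and $\Omega$ acts by
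\[
x_6\mapsto x_4\mapsto x_1\mapsto x_{10}\mapsto x_7\mapsto x_4.
\]
\end{Remark}

\section{Counting torsion pairs in type $A_n$}

We first count all torsion pairs in $\sC_2(A_n)$, and then those whose torsion class consists of modules.

\subsection{The $2$-cluster category}

Let $N=2n+4$ and label the vertices of an $N$-gon cyclically by $\mathbb Z/N$. By Baur and Marsh \cite{BM}, the indecomposables of $\sC_2(A_n)$ correspond to the \emph{odd} diagonals, those whose end points have opposite parity. Their description of the Auslander-Reiten quiver and the formula $\Ext^1(a,b)\cong D\sT(b,\tau a)$ give the following rule, see also \cite{CZ2}:
\begin{equation}\label{equ:Ext}
\parbox{0.8\textwidth}{$\Ext^1(a,b)\neq0$ if and only if the diagonals of $a$ and $b$ can be written $\{i,j\}$ and $\{k,l\}$, with $i,k,j,l$ distinct and in this cyclic order, and $k-i$ odd.}
\end{equation}
In particular, two diagonals cross if and only if $\Ext^1$ is non-zero in one of the two directions. So a rigid subcategory $\sP$ is the same as a dissection $\fP$ of the polygon into cells with an even number of sides. The parities of the vertices alternate around each cell.

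The vertices of $\Gamma_{\sP}$ are the odd diagonals inside the cells. A quadrilateral has none. In a larger cell, with vertices numbered consecutively, the diagonals $\{i,i+3\}$ and $\{i+1,i+4\}$ cross, and each odd diagonal $\{i,j\}$ crosses $\{i-1,i+2\}$. Hence the components of $\Gamma_{\sP}$ correspond to the cells with at least six sides.

It remains to count the subcategories $\sI$. We use the accordions of \cite{MP}, whose link with $\tau$-tilting theory is explained in \cite{PPS}.

\begin{Definition}
An \emph{accordion} of $\fP$ is a chord joining the midpoints of two different edges of the polygon, such that it enters and leaves each cell it meets through adjacent sides. The $N$ chords which join neighbouring edges are the \emph{trivial} accordions.
\end{Definition}

For $\fx=\{k,l\}$, let $\fx^+$ be the chord joining the midpoints of $\{k,k+1\}$ and $\{l,l+1\}$. The map $\fx\mapsto\fx^+$ preserves and reflects crossings. Chords with a common end point do not cross.

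\begin{Lemma}\label{lem:accordion}
The map $\fx\mapsto\fx^+$ is a bijection from the indecomposables of $\sP*\Sigma\sP$ to the non-trivial accordions of $\fP$.
\end{Lemma}

\begin{proof}
Let $\fx=\{k,l\}$ be any diagonal. The chord $\fx^+$ separates $L=\{l+1,\dots,k\}$ from $R=\{k+1,\dots,l\}$. Call a pair $i\in L$, $j\in R$ \emph{bad} if $i\not\equiv k$ and $j\equiv k$ modulo $2$. If $\fx$ is odd and corresponds to $x$, then by \eqref{equ:Ext} the bad pairs are precisely the diagonals of the indecomposables $z$ with $\Ext^1(z,x)\neq0$. By Lemma \ref{lem:twoterm}, we then have $x\in\sP*\Sigma\sP$ if and only if no cell has a bad pair among its vertices.

If $\fx^+$ is not an accordion, then some cell has at least two consecutive vertices in each of $L$ and $R$. This cell has a bad pair.

Suppose that $\fx^+$ is an accordion, and follow it from the side $\{k,k+1\}$, which is not bad. Assume that it enters a cell through a side which is not bad. It cuts off a single vertex of the cell, and this vertex is an end point of that side. So it either lies in $L$ with the parity of $k$, or lies in $R$ with the other parity. Hence the cell has no bad pair, and in particular the exit side is not bad. By induction no cell has a bad pair. The last side $\{l,l+1\}$ is not bad, so $l-k$ is odd as required.
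\end{proof}

Let $\nu$ be the number of diagonals of $\fP$, and let $A_j(\fP)$ be the number of sets of $j$ pairwise non-crossing non-trivial accordions. By Theorem A(ii), the number of torsion pairs in $\sC_2(A_n)$ is
\begin{equation}\label{equ:sum}
\sum_{\fP}2^{\#\{\text{cells of $\fP$ with at least six sides}\}}A_\nu(\fP).
\end{equation}

To evaluate this, choose a base edge. A \emph{branch} is a polygon with a base edge and a dissection into even cells, or the degenerate branch consisting of the base edge alone. A non-degenerate branch $B$ consists of the cell at its base and branches $B_1,\dots,B_s$ attached in order to the other sides of this cell, where $s\geq3$ is odd.

Define polynomials $F^B_k\in\mathbb Z[r]$ for $k\geq0$ as follows. For the degenerate branch, $F^B_0=1$ and the others are zero. In general, put $M^B=(F^B_{a+b}+rF^B_{a+b+1})_{a,b\geq0}$ and
\begin{equation}\label{equ:branch}
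\sum_kF^B_ku^k=(1+ru)\sum_{a,b}u^{a+b}\big(M^{B_1}\cdots M^{B_s}\big)_{ab}.
\end{equation}
By induction, $F^B_k=0$ if $k$ exceeds the number of cells of $B$.

The recursion is suggested by Chapoton's serpent nests \cite{ChapotonStokes}, which Manneville \cite{Manneville} showed to be in bijection with maximal sets of non-crossing accordions. We prove what we need directly, by a different method.

\begin{Proposition}\label{pro:hankel}
We have
\[
\sum_jA_j(\fP)\,r^{2j}(1-r^2)^{\nu-j}=F_0^{\fP}(r).
\]
In particular, $A_\nu(\fP)=F_0^{\fP}(1)$.
\end{Proposition}

\begin{proof}
Let $0<r<1$. Assign a non-negative integer to each corner of each cell. The \emph{load} of a side of a cell is the sum of the numbers at the two corners of that cell at its ends. Call the assignment a \emph{weighting} if each diagonal of the dissection has the same load in its two cells.

Weightings of $\fP$ are in bijection with multisets of pairwise non-crossing accordions. Indeed, draw such a multiset as a family of disjoint curves, and record how many curves cut off each corner. Conversely, draw the prescribed number of nested arcs at each corner, and connect them across each diagonal in the unique non-crossing way. Each resulting curve follows a path without backtracking in the dual tree of $\fP$, so it runs from boundary to boundary and represents an accordion. These constructions are mutually inverse.

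The total load on the boundary is twice the number of curves, and the trivial accordions cross no accordion. Hence
\begin{equation}\label{equ:weightings}
\sum_{\text{weightings}}r^{\text{boundary load}}=(1-r^2)^{-N}\sum_jA_j(\fP)\left(\frac{r^2}{1-r^2}\right)^j.
\end{equation}

We now compute the left hand side recursively. For a branch $B$, let $f^B(k)$ be the sum, over the weightings with load $k$ on the base edge, of $r$ raised to the total load on the other boundary edges. For the degenerate branch set $f^B(k)=r^k$. Summing over the corners of the base cell gives
\begin{equation}\label{equ:f}
f^B(k)=\sum_{a+b=k}\big(H^{B_1}\cdots H^{B_s}\big)_{ab},\qquad H^B=\big(f^B(a+b)\big)_{a,b\geq0}.
\end{equation}

Identify sequences with their generating functions in $u$, and put
\[
\lambda=(1-r^2)^{-1/2},\qquad \omega(u)=\frac{u-r}{1-ru},\qquad \varphi_k(u)=\frac{\omega(u)^k}{\lambda(1-ru)}.
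\]
The $\varphi_k$ are orthonormal in $\ell^2$. Namely, on the unit circle $|\omega|=1$ and $|\varphi_0|^2$ is the Poisson kernel at $r$, while $\omega(r)=0$. The identities
\[
\frac{u}{1-ru}=\lambda^2(\omega+r),\qquad \frac1{1-ru}=\lambda^2(1+r\omega),\qquad \frac{\omega(u)-\omega(v)}{u-v}=\varphi_0(u)\varphi_0(v)
\]
imply that
\begin{align}
\frac{u\varphi_k(u)-v\varphi_k(v)}{u-v}&=\lambda\sum_{a+b=k}\varphi_a(u)\varphi_b(v)+\lambda r\sum_{a+b=k-1}\varphi_a(u)\varphi_b(v),\label{equ:add}\\
\varphi_a(u)\varphi_b(u)&=\lambda\big(\varphi_{a+b}(u)+r\varphi_{a+b+1}(u)\big).\label{equ:mult}
\end{align}

Let $\sigma(B)$ be the number of edges and diagonals of $B$, including the base edge. We claim that
\begin{equation}\label{equ:claim}
f^B=\lambda^{2\sigma(B)-1}\sum_kF^B_k\varphi_k.
\end{equation}
For the degenerate branch this says $1/(1-ru)=\lambda\varphi_0$. Suppose that it holds for $B_1,\dots,B_s$. The left hand side of \eqref{equ:add} is the generating function of the Hankel matrix of the sequence $\varphi_k$. So, viewing the $\varphi_a$ as column vectors,
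\[
H^{B_i}=\lambda^{2\sigma(B_i)}\sum_{a,b}M^{B_i}_{ab}\,\varphi_a\varphi_b^{\,t},
\]
and the sum is finite. By orthonormality,
\[
H^{B_1}\cdots H^{B_s}=\lambda^{2\sigma(B)-2}\sum_{a,b}\big(M^{B_1}\cdots M^{B_s}\big)_{ab}\,\varphi_a\varphi_b^{\,t}.
\]
Now \eqref{equ:f}, \eqref{equ:mult} and \eqref{equ:branch} give \eqref{equ:claim} for $B$.

Since $\sigma(\fP)=N+\nu$, the left hand side of \eqref{equ:weightings} is
\[
\sum_kf^{\fP}(k)r^k=\langle f^{\fP},\lambda\varphi_0\rangle=(1-r^2)^{-N-\nu}F_0^{\fP}(r).
\]
This proves the identity. Its right hand side is a polynomial and the terms on its left are non-negative. Letting $r\to1$ shows that $A_j(\fP)=0$ for $j>\nu$ and that $A_\nu(\fP)=F^{\fP}_0(1)$.
\end{proof}

Set $r=1$. Give a branch the weight $y^b2^c$, where $c$ is the number of cells with at least six sides and $b$ is the number of boundary edges other than the base edge. The degenerate branch gets weight $y$. Let $F_k(y)$ be the weighted sum of the $F^B_k$ over all branches. Then the matrix $M$ of Theorem B is the weighted sum of the $M^B$.

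The base cell contributes a factor $1$ if $s=3$ and a factor $2$ if $s=5,7,\dots$. So summing \eqref{equ:branch} over all branches gives the equation of Theorem B. Its solution is unique, because the coefficient of $y^j$ on the right depends only on coefficients of lower powers of $y$ in $F$. By Proposition \ref{pro:hankel}, the coefficient of $y^{N-1}$ in $F_0$ is the sum \eqref{equ:sum}. This proves Theorem B.

\begin{Remark}
The expansion begins
\begin{align*}
F={}&y+(1+u)y^3+(8+10u+2u^2)y^5+(90+126u+41u^2+5u^3)y^7\\
&+(1222+1822u+744u^2+158u^3+14u^4)y^9+\cdots.
\end{align*}
The degree in $u$ grows linearly, so the $n$th number can be computed with polynomially many arithmetic operations. As a check, the Ptolemy condition of \cite{CZ2} identifies the torsion classes in $\sC_2(A_2)$ with the binary words indexed by $\mathbb Z/8$ which avoid the factor $101$. There are $90$ of these.
\end{Remark}

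\subsection{Torsion classes consisting of modules}

Let $Q$ be a Dynkin quiver and let $a,b$ be $\Bbbk Q$-modules. Since $\Bbbk Q$ is hereditary, there are no non-zero morphisms $a\to(\tau^{-1}\Sigma^2)^i\Sigma^jb$ in the derived category when $i\neq0$ and $j\in\{0,1\}$. So $\md\Bbbk Q$ embeds in $\sC_2(Q)$ as an extension closed subcategory with the same $\Ext^1$. Its extension closed subcategories are thus torsion classes in $\sC_2(Q)$.

A subcategory $\sW$ of $\md\Bbbk Q$ is \emph{wide} if it is closed under kernels, cokernels and extensions. It is then the module category of a union of Dynkin quivers. A rigid subcategory of $\sW$ is generated additively by a tilting object of $\sW$ if and only if it lies in no smaller wide subcategory, and in that case it is maximal rigid in $\sW$; see \cite{CB}, \cite{IT}. We call such subcategories \emph{tilting} in $\sW$. They are partially ordered by setting $\sP\geq\sI$ when $\Ext^1(\sP,\sI)=0$.

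\begin{Proposition}\label{pro:modules}
The extension closed subcategories of $\md\Bbbk Q$ are in bijection with the triples $(\sW,\sP,\sI)$, where $\sW$ is wide and $\sP\geq\sI$ are tilting in $\sW$. A triple corresponds to $\sW\cap\rp{\sP}\cap\lp{\sI}$.
\end{Proposition}

\begin{proof}
Let $\sX$ be extension closed and put $\sP=\Proj\sX$ and $\sI=\Inj\sX$. For $x\in\sX$, the triangle $\Omega x\to p\to x$ has its terms in $\sX$, so it comes from a short exact sequence of modules. As $\Ext^2_{\Bbbk Q}=0$, we get $\Ext^1(\Omega x,\sX)=0$, that is, $\Omega x\in\sP$.

This has two consequences. First, $\sX\cap\sG=\sP$, because $\Omega$ is an autoequivalence of $\sG/[\sP]$. By Theorem A(i), the pair $(\sP,\sI)$ therefore determines $\sX$. Secondly, $\sX$ and $\sP$ generate the same wide subcategory $\sW$. Dually, so does $\sI$. Hence $\sP\geq\sI$ are tilting in $\sW$, and $\sX\mapsto(\sW,\sP,\sI)$ is an injection into the set of triples.

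Given a triple, the category $\sX=\sW\cap\rp{\sP}\cap\lp{\sI}$ is extension closed, with $\sP\subseteq\Proj\sX$ and $\sI\subseteq\Inj\sX$. Both inclusions are equalities because $\sP$ and $\sI$ are maximal rigid in $\sW$. So $\sX$ maps to the given triple.
\end{proof}

Now let $Q$ be linearly oriented of type $A_n$. We use three known facts.
\begin{enumerate}
\item Wide subcategories correspond to non-crossing partitions of $\{0,\dots,n\}$, see \cite{IT}. The indecomposables are the modules supported on $\{i+1,\dots,j\}$ with $i<j$ in the same block. So a block of size $j+1$ contributes a direct factor of linearly oriented type $A_j$.

\smallskip

\item The poset of tilting modules in linearly oriented type $A_j$ is the Tamari lattice on binary trees with $j$ nodes, see \cite{BK}.

\smallskip

\item This lattice has $t_j=\frac{2\,(4j+1)!}{(j+1)!\,(3j+2)!}$ intervals, see \cite{ChapotonTamari}. Equivalently, by Lagrange inversion,
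\[
\sum_{j\geq0}t_jz^j=\frac{1-2\theta}{(1-\theta)^3}\qquad\text{where } z=\theta(1-\theta)^3.
\]
\end{enumerate}
By Proposition \ref{pro:modules}, the number $e_n$ is the sum over all non-crossing partitions of $\{0,\dots,n\}$ of $\prod_{\beta}t_{|\beta|-1}$, where $\beta$ runs through the blocks. Put $E(y)=1+\sum_{n\geq0}e_ny^{n+1}$. Removing the block of $0$ leaves as many independent non-crossing partitions, possibly empty, as that block has elements. Therefore
\[
E=1+\sum_{j\geq0}t_j\,(yE)^{j+1}.
\]
Substituting $yE=\theta(1-\theta)^3$ and using (3), we find
\begin{equation}\label{equ:param}
E=(1-\theta)(1+2\theta),\qquad \theta=y\,\frac{1+2\theta}{(1-\theta)^2}.
\end{equation}
So $E$ is algebraic. Lagrange inversion gives
\[
e_n=\frac1{n+1}\,[\theta^n]\,\frac{(1-4\theta)(1+2\theta)^{n+1}}{(1-\theta)^{2n+2}},
\]
and expanding by the binomial theorem yields the formula in Theorem C.

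For the asymptotics, let $\psi(\theta)=(1+2\theta)/(1-\theta)^2$. It has positive coefficients and radius of convergence $1$, and the root of $\psi=\theta\psi'$ in $(0,1)$ is $1/4$. By the singular inversion theorem \cite[thm.\ VI.6]{FS}, the series $\theta(y)$ has the unique dominant singularity $y=3/32$, where
\[
\theta=\frac14-\frac{3}{\sqrt{80}}\sqrt{1-\tfrac{32}{3}y}+O\big(1-\tfrac{32}{3}y\big).
\]
Differentiating \eqref{equ:param} gives $E'(y)=(1+2\theta)^2/(1-\theta^2)$. As a function of $\theta$, this is analytic for $|\theta|<1$ and has derivative $192/25$ at $1/4$. Singularity analysis now shows that
\[
(n+1)e_n\sim\frac{192}{25}\cdot\frac{3}{\sqrt{80}}\cdot\frac{1}{2\sqrt{\pi}}\left(\frac{32}{3}\right)^nn^{-3/2},
\]
which completes the proof of Theorem C.

\end{document}
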